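\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\ol}{\overline}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Reducts of pointed vector spaces]{A short proof that pointed vector spaces have infinitely many reducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bodor, Cameron and Szab\'o proved that an infinite vector space over a finite field, with one non-zero vector named, has an infinite descending chain of first-order reducts, and deduced the same for the countable atomless Boolean algebra. We give a one-page proof that covers all finite fields at once. It uses a single permutation at each step of the chain, and needs neither closed permutation groups nor $\omega$-categoricity nor coding theory.
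\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ and $\Delta$ be structures with a common domain. We call $\Gamma$ a \emph{reduct} of $\Delta$ if each of its relations is first-order definable in $\Delta$ without parameters. Structures that are reducts of each other are identified. Every automorphism of $\Delta$ is an automorphism of each of its reducts, and this is the only fact from model theory that we use.

Thomas \cite{thomas} conjectured that the number of reducts is finite for every countable structure that is homogeneous in a finite relational language. One may ask what happens if function symbols are allowed. The vector space of countably infinite dimension over a finite prime field still has finitely many reducts: see \cite{BKS} for $\ff_2$ and \cite{BPSS} for odd primes. Bodor, Cameron and Szab\'o \cite{BCS} discovered that naming a non-zero vector $C$ changes the answer. Over every finite field, the \emph{pointed vector space} $(V,C)$ has an infinite descending chain of reducts. Related work includes that of Ahlbrandt and Ziegler \cite{AZ} on invariant groups of functions on $V$, and the infinite chains of submodules in the permutation module on $\ff_2^\omega$ found in \cite{EG} and \cite{BFKM} (see the discussion in \cite{YBK}).

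Two proofs over $\ff_2$ are given in \cite{BCS}, and the first is adapted in outline to odd characteristic. The first proof decomposes the automorphisms of $(V,C)$ with respect to a complement of $\langle C\rangle$, and develops a calculus for the groups obtained by adjoining further permutations. The second, which Cameron \cite{talk} recommends as the easier one, writes $\aut(V,C)$ as a semidirect product and enlarges its normal factor to the closure of an infinite Reed--Muller code. Both construct closed groups, and then obtain reducts from the Galois correspondence for $\omega$-categorical structures. A further argument is needed to describe these reducts in a finite language.

In this note we define the reducts directly. We lift an $n$-dimensional affine subspace of $V/\langle C\rangle$ to $V$ and colour the lift by the sum of its vectors. This gives a hypergraph with finitely many colours. The colouring is defined by equations, so nothing has to be known about $\aut(V,C)$. It is additive, so the colouring in dimension $n$ defines the one in dimension $n+1$. This yields the chain, already in finite languages, and one permutation shows that each step is strict.

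That permutation, and the idea of counting the points it moves in an affine subspace, come from \cite[Definition~1 and Proposition~5]{BCS}. The colouring is a form of the parity relations used there and of the sum condition proposed in \cite[Section~4]{BCS}. Its additivity is the familiar reason why Reed--Muller codes are nested. Our contribution is to show that, once the colours are taken as the basic relations, the rest of either proof can be dispensed with.

The whole proof is in Section~\ref{construction}. Section~\ref{codes}, which is not used elsewhere, shows that over $\ff_2$ our reducts are those of \cite{BCS}. Boolean algebras are treated in Section~\ref{corollaries}.

\section{The construction}\label{construction}

Let $V$ be an infinite vector space over a finite field of characteristic $p$, and let $0\neq C\in V$. We only use addition, so we regard $V$ as a space over $\ff_p$; subspaces and dimensions refer to this field. Put $L=\{0,C,\dots,(p-1)C\}$, and denote images in $\ol V=V/L$ by bars.

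\begin{definition}
For $n\geq2$, an \emph{$n$-block} is a set $X\subseteq V$ that the quotient map sends bijectively onto an $n$-dimensional affine subspace of $\ol V$. Its \emph{colour} is $s(X)=\sum_{x\in X}x$.
\end{definition}

Every colour lies in $L$. Indeed, $\ol X$ consists of $p^n$ points $a_0+t_1a_1+\dots+t_na_n$ with $t_i\in\ff_p$, and these add up to zero because each $t_i$ takes each value $p^{n-1}$ times.

\begin{definition}
For $n\geq 2$, let $\Gamma_n$ be the structure on $V$ with the following $p+1$ relations:
\begin{enumerate}
\item[--] $A(x,y,z)$, which says that $\ol x+\ol y=\ol z$;
\item[--] for each $c\in L$, the relation $R_{n,c}(x_1,\dots,x_{p^n})$, which says that $\{x_1,\dots,x_{p^n}\}$ is an $n$-block of colour $c$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{chain}
$\Gamma_n$ is a reduct of $(V,C)$, and $\Gamma_{n+1}$ is a reduct of $\Gamma_n$.
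\end{proposition}

\begin{proof}
Vectors $x_1,\dots,x_{p^n}$ form an $n$-block exactly when their images are distinct and form a set closed under $(u,v,w)\mapsto u-v+w$. This is a first-order statement about addition in $\ol V$, so it can be expressed using $A$ alone. (Here $\ol x=\ol y$ is expressed by $\exists z\,(A(x,z,x)\wedge A(x,z,y))$.) Both $A$ and the equations $\sum x_i=c$ with $c\in L$ are definable from $+$ and $C$. This proves the first claim.

Cutting an affine space into parallel hyperplanes splits any $(n+1)$-block into $p$ disjoint $n$-blocks. Hence $R_{n+1,c}$ holds of a tuple if and only if its entries form an $(n+1)$-block and can be partitioned into $n$-blocks whose colours add up to $c$. There are only finitely many partitions and choices of colours, so this is a first-order condition in $\Gamma_n$.
\end{proof}

\begin{proposition}\label{strict}
$\Gamma_n$ is not a reduct of $\Gamma_{n+1}$.
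\end{proposition}

\begin{proof}
Choose a subspace $U$ of codimension $n$ in $V$ with $C\in U$. Let $h$ be the permutation of $V$ that adds $C$ to the vectors in $U$ and fixes all others. It induces the identity on $\ol V$, so it preserves $A$ and permutes the blocks of each dimension. For every block $X$ we have
\[
s(X^h)=s(X)+|X\cap U|\,C .
\]
If $X$ is an $(n+1)$-block, then $\ol X\cap\ol U$ is empty or is an affine subspace of positive dimension. So $p$ divides $|X\cap U|=|\ol X\cap\ol U|$, and the colour of $X$ is unchanged. Thus $h\in\aut(\Gamma_{n+1})$.

On the other hand, a linear complement $X$ of $U$ in $V$ is an $n$-block with $|X\cap U|=1$, so $h$ changes its colour. Thus $h\notin\aut(\Gamma_n)$.
\end{proof}

The two propositions together prove the main theorem of \cite{BCS}.

\begin{theorem}\label{main}
Let $V$ be an infinite vector space over any finite field, and let $0\neq C\in V$. Then $\Gamma_2,\Gamma_3,\dots$ is a strictly descending chain of reducts of $(V,C)$, each in a finite relational language. Hence $(\ff_q^\omega,C)$ has infinitely many reducts for every prime power $q$. \qed
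\end{theorem}

\section{Reed--Muller codes}\label{codes}

In this section $V=\ff_2^\omega$ and $n\geq1$. With $U$ and $h$ as in the proof of Proposition~\ref{strict}, put $H_n=\langle\aut(V,C),h\rangle$. This is the group denoted by $H_n$ in \cite{BCS}. It does not depend on $U$, since $\aut(V,C)$ is transitive on the possible choices. We identify its closure in the topology of pointwise convergence, using the standard description of Reed--Muller codes by polynomials (see \cite{vanLint}). The facts needed are included in the proof.

\begin{proposition}\label{groups}
The closure of $H_n$ is $\aut(\Gamma_{n+1})$.
\end{proposition}

\begin{proof}
The closed group $\aut(\Gamma_{n+1})$ contains $\aut(V,C)$ by Proposition~\ref{chain}. It contains $h$ by the argument for Proposition~\ref{strict}, this part of which is also valid for $n=1$.

Conversely, let $g\in\aut(\Gamma_{n+1})$. Since $g$ preserves $A$, it induces a linear automorphism of $\ol V$, and this lifts to an element of $\aut(V,C)$. So we may assume that $g$ acts trivially on $\ol V$. Then $v^g=v+f(\ol v)C$ for some $f\colon\ol V\to\ff_2$. As $g$ preserves colours, $f$ sums to zero on every affine subspace of dimension $n+1$, and hence on every finite one of larger dimension.

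Fix a basis $e_1,e_2,\dots$ of $\ol V$ with coordinate functions $t_1,t_2,\dots$. On $E=\langle e_1,\dots,e_d\rangle$, write $f=\sum_I a_I\prod_{i\in I}t_i$, where $I$ runs over the subsets of $\{1,\dots,d\}$. The sum of $f$ over $\langle e_i:i\in I\rangle$ is $a_I$, so $a_I=0$ for $|I|>n$. That is, $f|_E$ lies in the Reed--Muller code of order $n$.

Substituting $t_i=1+(1+t_i)$, we can write $f$ on $E$ as a sum of products $\prod_{i\in J}(1+t_i)$ with $|J|\leq n$. These are indicators of subspaces of $\ol V$ of codimension at most $n$. We may take all the codimensions to be $n$, because the indicator of a subspace $Y$ is the sum of the indicators of the three hyperplanes of $Y$ through a subspace of codimension~$2$ in $Y$. Adding functions corresponds to composing the associated permutations. So $g$ agrees with an element of $H_n$ on the preimage of $E$, and these preimages exhaust $V$ as $d$ grows.
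\end{proof}

Let $W$ be a complement of $L$ in $V$. Projecting onto $L$ along $W$ gives $s(X)=|X\setminus W|\,C$, so a block has colour $0$ exactly when $|X\cap W|$ is even. Moreover, $R_{n+1,C}$ is definable from $A$ and $R_{n+1,0}$. Thus Proposition~\ref{groups} recovers the description of these groups by parity relations in \cite[Theorem~11]{BCS}.

\section{Corollaries}\label{corollaries}

The chain is inherited by any structure that has $(V,+,C)$ as a reduct. As in \cite{BCS}, this applies to Boolean algebras.

\begin{corollary}
Every infinite Boolean algebra, and in particular the countable atomless one, has an infinite strictly descending chain of reducts in finite relational languages.
\end{corollary}

\begin{proof}
Symmetric difference is a definable operation that makes the algebra an infinite vector space over $\ff_2$. Apply Theorem~\ref{main} with $C=1$.
\end{proof}

\end{document}
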